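\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=3.4cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\LC}{C_c^\infty(G_A)}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{problema}{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Five shades from one eigenvector]{Five shades from one eigenvector: A short route to the KMS-state in the spectral geometry of Cuntz--Krieger algebras}
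\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerontogiannis and Goffeng recover the KMS-state of a Cuntz--Krieger algebra from its log-Laplacian spectral triple in five ways. We give a short proof of all five, and we remove the regularity assumption from the fifth, the local Weyl law. One auxiliary clause of their theorem, the bound $3N$ on the order of the poles of the heat traces, is false in general. We prove a corrected bound and give a counterexample to the original one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume form of a closed Riemannian manifold can be read off from its Laplacian through heat traces, $\zeta$-residues, Dixmier traces or averages over eigenfunctions. In noncommutative geometry \cite{Connes} each of these is a candidate for an integral, and one would like to know in examples whether they agree.

The Cuntz--Krieger algebra \cite{CK} of a primitive matrix has no trace, and its natural integral is the KMS-state of the gauge action. Spectral triples on these algebras were constructed in \cite{GM}, and KMS-states were extracted from the positive part of the spectrum in \cite{GRU}. A more geometric construction, from log-Laplacians on the Deaconu--Renault groupoid, appeared in \cite{GGM} and has led to work on quantum symmetries \cite{FGS} and quantum metrics \cite{GMa}. For that construction, Gerontogiannis and Goffeng \cite[Theorem 3]{GG} showed that five spectral integrals all give the KMS-state, the last one for regular graphs only.

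Our aim is to give a short proof of their theorem. It starts from the observation that the eigenvalue formula for the log-Laplacian telescopes into a sum of strictly positive weights, one for each letter of a word. Eigenvalues can then be counted by induction, and the KMS-state appears as the residue of the resolvent of the adjacency matrix.

\subsection{Setup and background}
Fix a primitive matrix $A\in M_N(\{0,1\})$, $N\geq2$, with Perron--Frobenius eigenvalue $\lambda>1$. Let $\one$ be the column of ones and $d:=A\one$ the column of out-degrees. The positive eigenvectors $Au=\lambda u$ and $vA=\lambda v$ are normalised by $\one^Tu=vu=1$.

By a \emph{word} we mean a non-empty admissible word $\alpha$. Its length is $|\alpha|$, its last letter is $\alpha_*$, and $\hat\alpha$ is what remains when that letter is deleted. The one-sided shift space $\Omega_A$ carries the conformal probability measure, given on cylinder sets by
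\[\mu(C(\alpha))=\lambda^{1-|\alpha|}u_{\alpha_*}.\]
Call a pair of words $(\alpha,\beta)$ \emph{reduced} if their longest common suffix has length exactly one. The Deaconu--Renault groupoid $G_A$ is the disjoint union of the bisections
\[G_{\alpha,\beta}:=\{(\alpha x,|\alpha|-|\beta|,\beta x):\beta x\in\Omega_A\},\qquad(\alpha,\beta)\text{ reduced},\]
which we call \emph{blocks}. (In \cite{GG} this block has the label $\hat\alpha.\beta$.) The source map identifies $G_{\alpha,\beta}$ with $C(\beta)$, and pulling back $\mu$ defines $L^2(G_A)$. The algebra $O_A=C_r^*(G_A)$ acts on this space by left convolution. On the dense subalgebra $\LC$ of locally constant, compactly supported functions, the KMS-state is $\varphi_A(a)=\int a|_{\Omega_A}\rd\mu$.

If $|x\wedge y|$ is the length of the longest common prefix of $x$ and $y$, the log-Laplacian of $C(\beta)$ is the closure of the operator
\[\Delta_\beta f(x)=\int_{C(\beta)}\lambda^{|x\wedge y|}\big(f(x)-f(y)\big)\rd\mu(y)\]
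on locally constant functions. With $F_A(x):=u_{x_1}-\lambda^{-1}u_{x_2}$, put
\[\tc:=\lambda^{-1}\sup_\tau\frac{h_\tau}{\tau(F_A)},\qquad c:=\frac{\log\lambda}{\tc},\]
where $\tau$ runs over the ergodic shift-invariant probability measures and $h_\tau$ is the entropy. The operator studied in \cite{GG} is $D=(2P_D-1)|D|$, where
\begin{equation}\label{eq:D}
|D|=\bigoplus_{(\alpha,\beta)\text{ reduced}}\big(\Delta_\beta+c(|\alpha|+|\beta|-1)\big)
\end{equation}
and $P_D$ projects onto the closed span of the characteristic functions of the blocks $G_{\alpha,\alpha_*}$. As in \cite{GG}, the expression $\Tr(P_Da\e^{-tD})$ is computed in an eigenbasis of $D$, so it means $\Tr(aP_D\e^{-t|D|})$.

\subsection{Main results}
The letter weights mentioned above are
\[\ell_j:=(\lambda-1)u_j>0,\qquad \ell(\nu):=\ell_{\nu_1}+\dots+\ell_{\nu_{|\nu|}},\qquad\Lambda:=\diag(\ell_1,\dots,\ell_N).\]
Let $\mathfrak S_A$ and $\mathfrak T_A$ be the zero sets in $\C$ of $\det(\e^{ct}-A)$ and $\det(\e^{t\Lambda}-A)$. These are the discrete sets that occur in \cite{GG}. Let $M_A$ be the largest multiplicity of a zero of the second determinant.

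\begin{thma}\label{thmA}
For every primitive $A$ and every $a\in\LC$ the following hold.
\begin{enumerate}
\item The trace $\Tr(P_Da\e^{-tD})$ is finite for $t>\tc$ and continues meromorphically to $\C$, with poles of order at most $N$, all in $\mathfrak S_A$. The states $\Tr(P_D\,\cdot\,\e^{-tD})/\Tr(P_D\e^{-tD})$ tend weak$^*$ to $\varphi_A$ as $t\to\tc^+$.
\item The trace $\Tr(a\e^{-t|D|})$ is finite for $t>\tc$ and continues meromorphically to $\C$, with poles of order at most $2N+M_A$, all in $\mathfrak S_A\cup\mathfrak T_A$. Here $M_A<2^N$, and $M_A\leq N$ if $A$ has constant row-sums. With $C>0$ given by \eqref{eq:C},
\begin{equation}\label{eq:leading}
\Tr(a\e^{-t|D|})=C\varphi_A(a)(t-\tc)^{-3}+O\big((t-\tc)^{-2}\big),\qquad t\to\tc.
\end{equation}
The states $\Tr(\,\cdot\,\e^{-t|D|})/\Tr(\e^{-t|D|})$ tend weak$^*$ to $\varphi_A$ as $t\to\tc^+$.
\item The operator $|D|^{-2}\e^{-\tc|D|}$ lies in the Dixmier--Macaev ideal $\mathcal M_{1,\infty}$, and every Dixmier trace satisfies
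\[\varphi_A(a)=\frac{2\tc}{C}\Tr_\omega\big(a|D|^{-2}\e^{-\tc|D|}\big).\]
\item The function $\zeta_D(s;a):=\Tr(a|D|^{-s}\e^{-\tc|D|})$ is holomorphic for $\mathrm{Re}\,s>3$. It continues meromorphically to $\C$, its poles are simple and lie in $\{1,2,3\}$, and
\[\varphi_A(a)=\frac2C\Res_{s=3}\zeta_D(s;a).\]
\item With $P_\theta:=\chi_{[0,\theta]}(|D|)$, we have as $\theta\to\infty$ that
\[\Tr(P_\theta)\asymp\theta^2\e^{\tc\theta}\qquad\text{and}\qquad\frac{\Tr(P_\theta a)}{\Tr(P_\theta)}=\varphi_A(a)+O(\theta^{-1}).\]
\end{enumerate}
\end{thma}

Here $\asymp$ means that the ratio stays between two positive constants. Item (5) is proved in Section \ref{sec:weyl}, and items (1)--(4) in Section \ref{sec:heat}.

Theorem \ref{thmA} differs from \cite[Theorem 3]{GG} in two respects. First, item (5) is stated there only when both the row-sums and the column-sums of $A$ are constant. The general case answers the local part of \cite[Open problem 2]{GG}, although we determine $\Tr(P_\theta)$ only up to constants. Second, item (2) is stated there with the bound $3N$ for every $A$. That bound rests on the assertion, in the proof of \cite[Corollary 5.4]{GG}, that the inverse of a certain entire $N\times N$ matrix function has poles of order at most $N$. The size of the matrix does not imply this once its entries involve different exponentials, and the bound has to be changed.

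\begin{thma}\label{thmB}
There are $N$ and a primitive $A\in M_N(\{0,1\})$ such that the continuation of $\Tr(\e^{-t|D|})$ has a pole of order greater than $3N$ at $t=0$.
\end{thma}

The example is built in Section \ref{sec:poles}, which plays no part in the proof of Theorem \ref{thmA}. It does not affect any of the five formulas for $\varphi_A$.

\begin{remark}
Let us say what is borrowed and what is saved. The diagonalisation of $\Delta_\beta$ is due to \cite{GGM}, with precursors such as \cite{PB}; we include its proof. Summing the heat trace block by block, and deducing (4) by a Mellin transform, are as in \cite{GG}. The recursion in Section \ref{sec:weyl} is a renewal equation of a familiar kind \cite{Lalley}, though no renewal theorem is needed. Applying a Tauberian theorem to diagonal matrix entries is also standard, see for instance \cite{HM}.

On the other hand, we need neither explicit wavelets, nor the action of the generators of $O_A$ on them, nor the analyticity and the derivative of the pressure. Items (1) and (2) come from one residue. Item (3) does not use the theorems that identify Dixmier traces with $\zeta$-residues. In item (5), a direct count replaces the exact heat trace formulas, Perron inversion, contour estimates and Fourier series of \cite[Section 7]{GG}.
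\end{remark}

\begin{problema}
Is the order of the poles of $\Tr(\e^{-t|D|})$ bounded by a polynomial in $N$?
\end{problema}

\section{Preliminaries}

We list the classical results that we use in Subsection \ref{sub:tools}. In Subsection \ref{sub:spec} we express the spectrum and the critical time through the weights $\ell_j$, and in Subsection \ref{sub:diag} we reduce all traces to those of cylinder sets.

\subsection{Classical tools}\label{sub:tools}
Besides the definition of Dixmier traces \cite{LSZ}, we use four facts.
\begin{itemize}
\item \emph{Perron--Frobenius.} There is $0<\rho<1$ with $A^n=\lambda^n(uv+O(\rho^n))$. The spectral radius of any primitive matrix is a simple eigenvalue with positive left and right eigenvectors.
\item \emph{Variational principle} \cite[Chapter 3]{PP}. If the real function $f$ on $\Omega_A$ depends only on the first letter, then $\sup_\tau(h_\tau+\tau(f))$, over ergodic $\tau$, is the logarithm of the spectral radius of $\diag(\e^f)A$.
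\item \emph{Karamata's theorem} \cite[Theorem 1.7.1]{BGT}. If $m$ is a positive measure on $[0,\infty)$ and $s^3\int\e^{-sx}\rd m(x)\to K\in[0,\infty)$ as $s\to0^+$, then $\theta^{-3}m([0,\theta])\to K/6$ as $\theta\to\infty$.
\item \emph{Ky Fan's inequality.} If $Q\geq0$ is compact and $e_1,\dots,e_n$ are orthonormal, then $\sum_{k\leq n}\langle e_k,Qe_k\rangle$ is at most the sum of the $n$ largest eigenvalues of $Q$.
\end{itemize}
Note also that, since $\lambda>1$, some letter has two distinct predecessors.

\subsection{The spectrum and the critical time}\label{sub:spec}
Let $j=\beta_*$. Deleting the prefix $\hat\beta$ multiplies $\mu$ by $\lambda^{|\beta|-1}$ and divides $\lambda^{|x\wedge y|}$ by the same number, so it identifies $\Delta_\beta$ with $\Delta_j$. We therefore parametrise $G_{\alpha,\beta}$ by $x\in C(j)$. The range map is then $x\mapsto\hat\alpha x$.

For a word $\nu$, let $E_\nu$ be the space of functions that are supported in $C(\nu)$, constant on each $C(\nu k)$, and have integral zero. It has dimension $d_{\nu_*}-1$. The locally constant functions on $C(j)$ are the orthogonal sum of the constants, which $\Delta_j$ annihilates, and the spaces $E_\nu$ with $\nu_1=j$.

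\begin{lemma}\label{lem:spec}
If $\nu_1=j$, then $\Delta_j$ acts on $E_\nu$ as the scalar $u_j+\ell(\nu)$.
\end{lemma}

\begin{proof}
Let $f\in E_\nu$ and $n=|\nu|$. If $x\notin C(\nu)$, then $|x\wedge y|$ is constant for $y\in C(\nu)$, so $\Delta_jf(x)=0$. Let $x\in C(\nu)$. Every $y\in C(\nu)$ with $f(y)\neq f(x)$ has $|x\wedge y|=n$, so $C(\nu)$ contributes $\lambda^n\mu(C(\nu))f(x)=\lambda u_{\nu_n}f(x)$ to the integral. For $1\leq k<n$, the points with $|x\wedge y|=k$ contribute $(\lambda u_{\nu_k}-u_{\nu_{k+1}})f(x)$. These coefficients add up to $u_{\nu_1}+(\lambda-1)\sum_{k\leq n}u_{\nu_k}$.
\end{proof}

\begin{lemma}\label{lem:tc}
We have $\min_j\ell_j\leq c\leq\max_j\ell_j$, and $\e^{-\tc\Lambda}A$ has spectral radius $1$. Hence there are a positive column $\xi$ and a positive row $\eta$ with
\[\ker(\e^{\tc\Lambda}-A)=\C\xi,\qquad\eta A=\eta\e^{\tc\Lambda}.\]
\end{lemma}

\begin{proof}
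View $\ell$ as a function of the first letter. Invariance of $\tau$ gives $\lambda\tau(F_A)=\tau(\ell)$, so $\tc=\sup_\tau h_\tau/\tau(\ell)$. Since $\sup_\tau h_\tau=\log\lambda$ and $0<\min_j\ell_j\leq\tau(\ell)\leq\max_j\ell_j$, we obtain the bounds on $c$ and the equality $\sup_\tau(h_\tau-\tc\tau(\ell))=0$. Now apply the variational principle and Perron--Frobenius.
\end{proof}

\subsection{Reduction to cylinder sets}\label{sub:diag}
Write $\chi_w\in\LC$ for the characteristic function of $C(w)\subseteq\Omega_A$. It acts on $L^2(G_A)$ as multiplication by $\chi_w\circ r$, where $r$ is the range map. On a block with $|\alpha|\geq|w|$ it is therefore $1$ if $\alpha$ begins with $w$, and $0$ otherwise. On a block with $|\alpha|\leq|w|$ it is $0$ unless $\alpha$ is a prefix of $w$.

\begin{lemma}\label{lem:diag}
If $Q$ is a block diagonal trace class operator and $a\in\LC$, then $\Tr(aQ)=\Tr(a|_{\Omega_A}Q)$.
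\end{lemma}

\begin{proof}
In the convolution $(af)(g)=\sum_ha(h)f(h^{-1}g)$, the arrows $g$ and $h^{-1}g$ have the same source. They lie in the same bisection only if $h$ is a unit. So $a$ and $a|_{\Omega_A}$ have the same compression to every block.
\end{proof}

We also have $\varphi_A(a)=\varphi_A(a|_{\Omega_A})$, and $a|_{\Omega_A}$ is a finite linear combination of functions $\chi_w$. It thus suffices to prove items (1), (2) and (5) for $a=\chi_w$, where $\varphi_A(\chi_w)=\lambda^{1-|w|}u_{w_*}$. Convergence of states on $\LC$ gives weak$^*$ convergence on $O_A$ by density.

\section{The local Weyl law for primitive matrices}\label{sec:weyl}

In this section we count eigenvalues, first on one cylinder set and then on the groupoid. The KMS-state enters because the initial letters of a long word are distributed according to $\mu$.

\begin{lemma}\label{lem:count}
For $\theta\geq0$, the number of eigenvalues of $\Delta_j$ in $[0,\theta]$, counted with multiplicity, is $\asymp\e^{\tc\theta}$.
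\end{lemma}

\begin{proof}
By Lemma \ref{lem:spec} this number is $m_j(\theta-u_j)$, where
\[m_j(\theta):=1+\sum_{\nu_1=j,\ \ell(\nu)\leq\theta}(d_{\nu_*}-1).\]
Removing the first letter of $\nu$ gives $m_j(\theta)=\sum_kA_{jk}m_k(\theta-\ell_j)$ for $\theta\geq\ell_j$. The functions $\xi_j\e^{\tc\theta}$ satisfy the same recursion by Lemma \ref{lem:tc}. Choose $K$ such that $K^{-1}\leq m_j(\theta)/(\xi_j\e^{\tc\theta})\leq K$ for all $j$ and $-1\leq\theta\leq\max_k\ell_k$. The recursion extends these bounds to all larger $\theta$, in steps of length $\min_k\ell_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(5)]
Consider a block with $|\alpha|=p$ and $|\beta|=q$. Since $\e^{c\tc}=\lambda$, Lemma \ref{lem:count} shows that it contains $\asymp\lambda^{-p-q}\e^{\tc\theta}$ eigenvalues of $|D|$ in $[0,\theta]$ if $c(p+q-1)\leq\theta$. Otherwise it contains none. There are $O(\lambda^{p+q})$ such blocks. For $p,q\geq2$ there are $\asymp\lambda^{p+q}$, because we may let $\alpha$ and $\beta$ end in $ij$ and $kj$, for distinct predecessors $i,k$ of some letter $j$. So if $\mathcal N_p(\theta)$ is the contribution to $\Tr(P_\theta)$ of all blocks with $|\alpha|=p$, then
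\begin{equation}\label{eq:count}
\mathcal N_p(\theta)=O(\theta\e^{\tc\theta})\ \text{ uniformly in }p,\qquad\Tr(P_\theta)\asymp\theta^2\e^{\tc\theta}.
\end{equation}

Let $p>|w|$, and fix $\beta$ and the last two letters $kj$ of $\alpha$. The other letters of $\alpha$ affect neither whether the pair is reduced nor the spectrum of the block. Among these words $\alpha$, the proportion that begin with $w$ is
\[\frac{(A^{p-1-|w|})_{w_*k}}{(\one^TA^{p-2})_k}=\lambda^{1-|w|}u_{w_*}+O(\rho^p)=\varphi_A(\chi_w)+O(\rho^p).\]
Hence the blocks with $|\alpha|=p$ contribute $(\varphi_A(\chi_w)+O(\rho^p))\mathcal N_p(\theta)$ to $\Tr(P_\theta\chi_w)$. After enlarging the constant, this holds trivially for the finitely many $p\leq|w|$ as well. Summing over $p$ gives
\[\Tr(P_\theta\chi_w)=\varphi_A(\chi_w)\Tr(P_\theta)+O(\theta\e^{\tc\theta}),\]
and we conclude by \eqref{eq:count}.
\end{proof}

\section{Local heat trace asymptotics}\label{sec:heat}

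We now prove the other four items. In Subsection \ref{sub:res} both heat traces are written as the resolvent of $A$ applied to a vector, up to terms of lower order at $\tc$. The Dixmier trace and the $\zeta$-function follow in Subsection \ref{sub:int}.

\subsection{The KMS-state as the residue of a resolvent}\label{sub:res}
Put $z:=\e^{ct}$ and define the meromorphic functions
\[R:=(z-A)^{-1},\quad b:=\one^TR,\quad W:=(\e^{t\Lambda}-A)^{-1}(d-\one),\quad Z_j:=1+\e^{-tu_j}W_j.\]
Let $t>\tc$. Then $\e^{-t|D|}$ is trace class by \eqref{eq:count}, and the Neumann series of both inverses converge by Lemma \ref{lem:tc}. Together with Lemma \ref{lem:spec}, they give
\begin{equation}\label{eq:series}
R_{ij}=\sum_{\alpha_1=i,\ \alpha_*=j}z^{-|\alpha|},\qquad W_j=\sum_{\nu_1=j}(d_{\nu_*}-1)\e^{-t\ell(\nu)},\qquad Z_j=\Tr(\e^{-t\Delta_j}).
\end{equation}

\begin{lemma}\label{lem:res}
The functions $R$, $b$ and $W$ have simple poles at $\tc$, with residues
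\[\frac{uv}{\lambda c},\qquad\frac{v}{\lambda c}\qquad\text{and}\qquad\frac{\eta(d-\one)}{\eta\Lambda A\xi}\,\xi.\]
\end{lemma}

\begin{proof}
For $R$ and $b$ this is Perron--Frobenius, since $z-\lambda\sim\lambda c(t-\tc)$. For $W$, multiply $(\e^{t\Lambda}-A)W=d-\one$ by $\eta$ to get
\[\eta(\e^{t\Lambda}-\e^{\tc\Lambda})W=\eta(d-\one)>0.\]
So $W$ has a pole at $\tc$. Its leading coefficient lies in $\ker(\e^{\tc\Lambda}-A)=\C\xi$. As $\eta\Lambda\e^{\tc\Lambda}\xi=\eta\Lambda A\xi>0$, the displayed identity forces the pole to be simple and gives the residue.
\end{proof}

\begin{prop}\label{prop:heat}
Let $g_k:=\sum_jA_{kj}(b_j-z^{-1}b_k)Z_j$. For every word $w$ and $t>\tc$,
\begin{align}
\Tr(\chi_wP_D\e^{-t|D|})&=z^{1-|w|}(R\one)_{w_*}+r_w^+(t),\label{eq:pos}\\
\Tr(\chi_w\e^{-t|D|})&=z^{1-|w|}(Rg)_{w_*}+r_w(t).\label{eq:full}
\end{align}
Here $r_w^+$ is entire, and $r_w$ is a linear combination, with entire coefficients, of the functions $b_i$ and $b_iW_{w_*}$.
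\end{prop}

\begin{proof}
By \eqref{eq:series}, the sum of $z^{-|\alpha|}$ over the words that begin with $w$ and end in $k$ is $z^{1-|w|}R_{w_*k}$. The range of $P_D$ has one basis vector for each word $\alpha$, and $\e^{-t|D|}$ multiplies it by $z^{-|\alpha|}$. This gives \eqref{eq:pos}, where $r_w^+$ comes from the proper prefixes of $w$.

For \eqref{eq:full}, fix $\alpha$ and sum $z^{-|\beta|}$ over the $\beta$ for which $(\alpha,\beta)$ is reduced. The result is $b_j$ if $\alpha=j$, and $b_j-z^{-1}b_k$ if $\alpha$ ends in $kj$. By \eqref{eq:D}, the blocks with $|\alpha|>|w|$ therefore contribute the sum of $z^{-|\hat\alpha|}g_{\hat\alpha_*}$ over the words $\hat\alpha$ that begin with $w$. This is the first term of \eqref{eq:full}.

There remain the finitely many prefixes $\alpha$ of $w$. Write $w=\hat\alpha w'$ and $j=\alpha_*$, so that $\chi_w$ acts on the block as $\chi_{w'}$ acts on $L^2(C(j))$. On $E_\nu$ it is the identity if $\nu$ begins with $w'$, and zero if neither word is a prefix of the other. Only finitely many $\nu$ are left, so $\Tr(\chi_{w'}\e^{-t\Delta_j})$ is an entire function plus $\e^{-t(u_j+\ell(w')-\ell_{w_*})}W_{w_*}$. This gives the stated form of $r_w$.
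\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1) and (2)]
Proposition \ref{prop:heat} provides the continuations. By Cramer's rule, $R$ and $b$ have poles of order at most $N$, in $\mathfrak S_A$, and $W$ has poles of order at most $M_A$, in $\mathfrak T_A$. This gives the bounds $N$ and $2N+M_A$. The function $\det(\e^{t\Lambda}-A)$ is a non-trivial linear combination of at most $2^N$ distinct exponentials, so $M_A<2^N$ by Vandermonde's determinant. If the row-sums are constant, then $\Lambda$ is scalar and this function is a polynomial of degree $N$ in $\e^{t\ell_1}$, so $M_A\leq N$.

At $t=\tc$ we have $z=\lambda$. By Lemma \ref{lem:res}, row $w_*$ of $z^{1-|w|}R$ has residue
\[\lambda^{1-|w|}u_{w_*}\frac{v}{\lambda c}=\varphi_A(\chi_w)\frac{v}{\lambda c}.\]
Thus \eqref{eq:pos} has a simple pole with residue $\varphi_A(\chi_w)\,v\one/(\lambda c)$, which proves (1). In \eqref{eq:full}, both $g$ and $r_w$ have at most double poles at $\tc$. This gives \eqref{eq:leading} with $C=(\lambda c)^{-1}\lim_{t\to\tc}(t-\tc)^2vg$. When $A_{kj}=1$ we have $\lambda v_j-v_k=\sum_{i\neq k}v_iA_{ij}$, and so
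\begin{equation}\label{eq:C}
C=\frac{1}{\lambda^3c^2}\,\frac{\eta(d-\one)}{\eta\Lambda A\xi}\sum_j\e^{-\tc u_j}\xi_j\sum_{i,k:\,i\neq k}A_{ij}A_{kj}v_iv_k.
\end{equation}
This is positive because some letter has two predecessors, and (2) follows.
\end{proof}

\subsection{The Dixmier trace and the $\zeta$-residue}\label{sub:int}
The last two formulas follow from \eqref{eq:leading} and the growth of $\Tr(P_\theta)$, with no further use of the groupoid.

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
Let $(e_k)$ be an orthonormal eigenbasis of $|D|$ with eigenvalues $c\leq\theta_1\leq\theta_2\leq\cdots$, and put $T:=|D|^{-2}\e^{-\tc|D|}$. By linearity it suffices to treat $a\in O_A$ with $0\leq a\leq1$. By (2), we have $s^3\Tr(a\e^{-(\tc+s)|D|})\to C\varphi_A(a)$ as $s\to0^+$. Karamata's theorem gives
\[m(\theta):=\sum_{\theta_k\leq\theta}\e^{-\tc\theta_k}\langle e_k,ae_k\rangle=\big(\tfrac16C\varphi_A(a)+o(1)\big)\theta^3,\]
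and summation by parts turns this into
\[\sum_{\theta_k\leq\theta}\langle e_k,T^{1/2}aT^{1/2}e_k\rangle=\frac{m(\theta)}{\theta^2}+2\int_c^\theta\frac{m(x)}{x^3}\rd x=\big(\tfrac12C\varphi_A(a)+o(1)\big)\theta.\]
The set $\{1,\dots,n\}$ lies between $\{k:\theta_k\leq\theta_n-1\}$ and $\{k:\theta_k\leq\theta_n\}$. Hence $\log n\sim\tc\theta_n$ by \eqref{eq:count}, and
\[\frac1{\log n}\sum_{k\leq n}\langle e_k,T^{1/2}aT^{1/2}e_k\rangle\longrightarrow\frac{C}{2\tc}\varphi_A(a).\]
For $a=1$ this says that $T\in\mathcal M_{1,\infty}$ and $\Tr_\omega(T)=C/(2\tc)$. For general $a$, the operators $T^{1/2}aT^{1/2}$ and $a^{1/2}Ta^{1/2}$ have the same non-zero eigenvalues, so Ky Fan's inequality gives
\[\Tr_\omega(aT)=\Tr_\omega(T^{1/2}aT^{1/2})\geq\frac{C}{2\tc}\varphi_A(a).\]
The same holds for $1-a$. The two inequalities add up to an equality, so both are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(4)]
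The function $G(x):=\Tr(a\e^{-(\tc+x)|D|})$ decays exponentially as $x\to\infty$, because $|D|\geq c$. By (2) it has a Laurent expansion $\sum_{n\geq-3}G_nx^n$ on some disc $0<|x|<2\varepsilon$, with $G_{-3}=C\varphi_A(a)$. For $\mathrm{Re}\,s>3$,
\[\Gamma(s)\zeta_D(s;a)=\int_0^\infty x^{s-1}G(x)\rd x=\sum_{n\geq-3}\frac{G_n\varepsilon^{s+n}}{s+n}+\int_\varepsilon^\infty x^{s-1}G(x)\rd x.\]
The case of $a=1$ and real $s$ shows that the trace converges and justifies Fubini's theorem. The last integral is entire, and division by $\Gamma(s)$ removes the poles at $s=0,-1,\dots$. The residue of $\zeta_D$ at $s=3$ is $G_{-3}/\Gamma(3)=C\varphi_A(a)/2$.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Poles of high order}\label{sec:poles}

It remains to show that the bound $3N$ could not have been kept. Sum over all pairs of words with the same last letter, and subtract those with the same last two letters. This gives
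\begin{equation}\label{eq:square}
\Tr(\e^{-t|D|})=\sum_{q=1}^Nb_q^2Y_q,\qquad Y:=zZ-z^{-1}AZ.
\end{equation}
A vertex with a loop, placed in series, can add one to the order of the pole at $t=0$ in each of the three factors, which is just what the bound $3N$ allows. In Subsection \ref{sub:gadget} we find a graph that does slightly better per vertex, and in Subsection \ref{sub:series} we place many copies of it in series.

We identify $0$--$1$ matrices with directed graphs. Each vertex $q$ gets a positive integer \emph{weight} $n_q$, and $y^n:=\diag(y^{n_q})$. Eventually $y=\e^{\ell_0t}$ for some $\ell_0>0$. We write $\ord$ for the order of the pole at $t=0$, counted negatively for a zero and maximised over the entries of a matrix. For a rational function of $y$, or of $z$, this is the order of the pole at $1$, whatever the values of $\ell_0$ and $c$. Standard basis vectors are denoted $e_q$.

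\subsection{A graph with a surplus}\label{sub:gadget}
We start from an integer matrix with a pole of quadratic order. A variant of state splitting \cite[Section 2.4]{LM} then removes its large entries, in such a way that almost every new vertex is a loop in series.

\begin{lemma}\label{lem:gadget}
There is a weighted graph $\Gamma$, with $|\Gamma|$ vertices, among them $\vin$ and $\vout$, such that
\[\phi(y):=[(y^n-\Gamma)^{-1}]_{\vin,\vout}\quad\text{and}\quad\psi(z):=[(z-\Gamma)^{-1}]_{\vin,\vout}\]
have positive orders $m$ and $k$ with $2k+m>3|\Gamma|$. Moreover $n_\vin=1$, every vertex can be reached from $\vin$, and there is no edge $\vout\to\vin$.
\end{lemma}

\begin{proof}
Let $p=64$, $M=p(p+1)/2$ and $r=4p$, so that $M>8r$. Write $(1-y^{-2})^M=1+\sum_{s=1}^{2M}\gamma_sy^{-s}$. Give the indices $1,\dots,p$ weight $1$ and the indices $p+1,\dots,2p$ weight $p$. Let $B$ be the $2p\times2p$ integer matrix with ones on the superdiagonal, with
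\[B_{p+j,\,p+1-i}=-\gamma_{i+pj}\qquad(1\leq i\leq p,\ 0\leq j\leq p),\]
and with zeros elsewhere. Its diagonal vanishes because $\gamma_1=0$. Every simple cycle passes through $p$, uses exactly one of the displayed entries, and has total weight $i+pj$. Hence $\det(y^n-B)=(y^2-1)^M$, and the $(1,2p)$ entry of $(y^n-B)^{-1}$ is $(y^2-1)^{-M}$.

Take an integer matrix $E$ with diagonal entries $2$ and large off-diagonal entries. With the weights repeated, put
\[Q:=\begin{pmatrix}B+E&E\\E&B+E\end{pmatrix}.\]
This $r\times r$ matrix has all entries at least $2$, and its diagonal entries equal $2$. It acts as $B$ on vectors $(x,-x)$, so some entry $(i_0,j_0)$ of $(y^n-Q)^{-1}$ has order at least $M$. The same entry of $(z-Q)^{-1}$ is non-zero with numerator of degree less than $r$, so it has order at least $-r$.

Call the indices of $Q$ \emph{types}; a vertex of type $i$ will have weight $n_i$. Take two vertices $i',i''$ of each type. Take also a string of vertices $q_1,\dots,q_S$, made of one long run of each type, the first run not of type $j_0$. For each type $i$ choose a set $\mathcal D_i$ that has exactly $Q_{ij}$ vertices of type $j$ and contains $i''$ and every $j'$. Given $K$, and if the runs are long enough, we can arrange that $q_1$ lies in $\mathcal D_{j_0}$ and in no other $\mathcal D_i$, and that every other $q_s$ that is used has $s>K$ and is not the first of its run.

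The out-neighbours of $i'$ and of $i''$ are the vertices of $\mathcal D_i$. If $q_s$ has type $i$, its out-neighbours are obtained from $\mathcal D_i$ by replacing $i''$ with $q_s$ and, if $s<S$, replacing $j'$ with $q_{s+1}$, where $j$ is the type of $q_{s+1}$. Neither $q_s$ nor $q_{s+1}$ lies in $\mathcal D_i$, so there are no multiple edges. Put $\vout:=q_S$, and add a vertex $\vin$ of weight $1$ with a loop and an edge to $i_0'$. This is $\Gamma$. It has $S+2r+1$ vertices and the three properties listed last.

Let $x=(y^n-\Gamma)^{-1}e_\vout$. Then $x_{i'}=x_{i''}=:\bar x_i$. For $q_s$ of type $i$ put $\delta_s:=x_{q_s}-\bar x_i$, and put $\delta_{S+1}:=1$. The equations for $x$ become
\[(y^{n_i}-1)\delta_s=\delta_{s+1},\qquad\big((y^n-Q)\bar x\big)_j=\sum_{q_s\in\mathcal D_j}\delta_s,\qquad(y-1)x_\vin=\bar x_{i_0}.\]
So $\ord\delta_s=S+1-s$. If $K$ is large in terms of $Q$, the term $[(y^n-Q)^{-1}]_{i_0j_0}\delta_1$ has higher order than all other terms of $\bar x_{i_0}$. Thus $m\geq S+1+M$. The same computation with $z$ in place of $y^n$ gives $k\geq S+1-r>0$. Therefore $2k+m-3|\Gamma|\geq M-8r>0$.
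\end{proof}

\subsection{Copies in series}\label{sub:series}
We must close a chain of copies of $\Gamma$ into a primitive graph with a prescribed Perron--Frobenius vector, without the feedback destroying the poles. This is done with two towers that look alike to $z-A$ but that $W$ tells apart.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\bar\Gamma$ be $\Gamma$ with the edge $\vout\to\vin$ added. Let the integer $K_0\geq0$ bound the orders of $(y^n-\bar\Gamma)^{-1}$, $(z-\bar\Gamma)^{-1}$ and $(z-\Gamma)^{-1}$, and put $J:=3K_0+4$. Fix a large even integer $\kappa$. The graph $A$ depends on a further integer $L\to\infty$, and below $O(1)$ is uniform in $L$. It has three parts.
\begin{itemize}
\item Copies $\Gamma_1,\dots,\Gamma_L$ of $\Gamma$ and a copy $\Gamma_{L+1}$ of $\bar\Gamma$, with edges $\vout_i\to\vin_{i+1}$ for $i\leq L$.
\item Two towers $U,U'$ of $J$ layers each. Every vertex in a tower has a loop and edges to the whole next layer, if there is one. Listed as (number of vertices, weight), the layers are
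\begin{align*}
U&:\ (1,2),\ (2\kappa,1),\ (\kappa,1),\ (\kappa,1),\dots,(\kappa,1),\\
U'&:\ (2,1),\ (\kappa/2,2),\ (2\kappa,1),\ (\kappa,1),\dots,(\kappa,1).
\end{align*}
The vertex $\vout_L$ has edges to the first layer of $U'$. Every other $\vout_i$ has an edge to the first layer of $U$.
\item An ordered set $H$ of vertices of weight $1$, each with an edge to $\vin_1$.
\end{itemize}
Finally, each vertex $q$ gets edges to the first $s_q$ vertices of $H$, where $s_q$ is chosen so that $(An)_q=(\kappa+1)n_q$, and $|H|:=\max_qs_q$. Thus $s_q=\kappa$ on $H$ and on the last layers, and $s_q=0$ on the other layers. On the copies, $s_q$ is positive because $\kappa$ is large, and it is the same in every copy.

The graph is strongly connected and has loops, so $A$ is primitive, and $N=L|\Gamma|+O(1)$. The vector $u$ is proportional to $n$. Hence $\e^{t\Lambda}=y^n$ with $y=\e^{\ell_0t}$ and $\ell_0=\min_q\ell_q$. Let $A_0$ be the graph induced on $H\cup U\cup\Gamma_{L+1}$, with the edges from $H$ to $\vin_1$ redirected to $\vin_{L+1}$. It does not depend on $L$.

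\smallskip\noindent\emph{Step 1: the orders of $W$.}
The vector $X:=W+\one$ solves $(y^n-A)X=(y^n-1)\one$. It is constant on each layer of each tower, and it has a constant value $X_H$ on $H$. At a tower vertex, $X_q-1$ is $(y^{n_q}-1)^{-1}$ times the sum of $X$ over the other out-neighbours of $q$. So the towers carry the same values from the third layer on. If $X_3$ is the value on that layer, the sums of $X$ over the first layers of $U$ and $U'$ are
\[1+\frac{2\kappa}{y^2-1}+\frac{2\kappa^2X_3}{(y-1)(y^2-1)}\qquad\text{and}\qquad2+\frac{\kappa}{y-1}+\frac{2\kappa^2X_3}{(y-1)(y^2-1)}.\]
The second exceeds the first by $\epsilon:=1+\kappa/(y+1)$. Let $X^{(i)}$ be the restriction of $X$ to $\Gamma_i$. Subtracting the equations on $\Gamma_{L+1}$ from those on $\Gamma_i$, we find by downward induction that
\begin{equation}\label{eq:diff}
X^{(i)}-X^{(L+1)}=\epsilon\,\phi^{L-i}(y^n-\Gamma)^{-1}e_\vout,\qquad1\leq i\leq L.
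\end{equation}
In particular $X_{\vin_1}=X_{\vin_{L+1}}+\epsilon\phi^L$. So on the vertices of $A_0$ we have
\[(y^n-A_0)X=(y^n-1)\one+\epsilon\phi^L\sum_{q\in H}e_q.\]
Therefore $X_H=h_0+h_1\epsilon\phi^L$, with rational functions $h_0,h_1$ of $y$ that do not depend on $L$, and $h_1>0$ for large $y$. It follows that
\[o_X:=\ord X_H=mL+O(1).\]
On layer $j$ of either tower, $\ord X_q=o_X+J+1-j$. The equations on $\Gamma_{L+1}$ then give $\ord X^{(L+1)}\leq o_X+J+K_0$. By \eqref{eq:diff},
\begin{equation}\label{eq:Xcopy}
\ord X^{(i)}\leq\max\{o_X+J+K_0,\ m(L-i)+O(1)\},\qquad1\leq i\leq L+1.
\end{equation}

\smallskip\noindent\emph{Step 2: the orders of $b$.}
For $q\in H$ we have $b_q=\one^Tx$ with $x=(z-A)^{-1}e_q$. Repeat Step 1 for $x$. This time both first layers have the sum $2\kappa^2x_3/(z-1)^2$. So $x$ is the same on all copies and solves $(z-A_0)x=e_q$ on $A_0$, and its values do not depend on $L$. Hence $b_q$ is an affine function of $L$ whose coefficients are fixed rational functions of $z$. In particular $\ord b_q\leq O(1)$ on $H$. In $f_0:=\sum_{q\in H}b_q$ the coefficient of $L$ is positive for large $z$, hence non-zero.

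Put $f_i:=b_{\vout_i}$ and let $b^{(i)}$ be the restriction of $b$ to $\Gamma_i$. From $b(z-A)=\one^T$ we get
\begin{equation}\label{eq:bcopy}
b^{(i)}=(\one^T+f_{i-1}e_\vin^T)(z-\Gamma)^{-1},
\end{equation}
with $\bar\Gamma$ in place of $\Gamma$ when $i=L+1$. Consequently $f_i-f_*=\psi^i(f_0-f_*)$ for $0\leq i\leq L$, where $f_*:=\one^T(z-\Gamma)^{-1}e_\vout/(1-\psi)$. As $f_0-f_*$ is affine and non-constant in $L$, its order is the same integer for all large $L$. So for large $L$ and $0\leq i\leq L$,
\[\ord f_L=kL+O(1),\qquad\ord f_i\leq\min\{\ord f_L,\ ki+O(1)\}.\]
Let $o_b\geq kL-O(1)$ be the larger of the orders of $f_L$ and $\sum_{1\leq i\leq L+1,\,i\neq L}f_i$, which are the inputs to $U'$ and $U$. At a tower vertex, $(z-1)b_q-1$ is the sum of $b$ over the other in-neighbours of $q$. So $\ord b_q\leq o_b+j$ on layer $j$, with equality throughout one of the towers. By \eqref{eq:bcopy},
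\begin{equation}\label{eq:bord}
\ord b^{(i)}\leq\min\{o_b+K_0,\ ki+O(1)\},\qquad1\leq i\leq L+1.
\end{equation}

\smallskip\noindent\emph{Step 3: the last layers dominate \eqref{eq:square}.}
On a layer $j\geq3$, a vertex and all its out-neighbours have weight $1$. There $Y_q=\e^{-tu_q}(z-y/z)W_q$ plus an entire function. Since $c\geq\ell_0$ by Lemma \ref{lem:tc}, the factor $z-y/z$ has a simple zero at $t=0$, so $\ord Y_q=o_X+J-j$. On the two last layers, $Y_q$ is one and the same function. The $b_q$ have real Laurent coefficients, so the leading terms of their squares cannot cancel. The last layers thus contribute a pole of order exactly
\[o:=2o_b+o_X+2J\geq(2k+m)L-O(1).\]

All other terms have smaller order when $L$ is large. A layer $3\leq j<J$ gives order at most $2o_b+o_X+J+j<o$. For the remaining vertices, bound $\ord Y_q$ by the largest order of $X$ at $q$ and its out-neighbours. The first two layers then give at most $2o_b+o_X+J+3<o$, and $H$ gives at most $mL+O(1)<o$. By \eqref{eq:Xcopy} and \eqref{eq:bord}, a vertex of $\Gamma_i$ gives at most
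\[\max\{2o_b+o_X+J+3K_0,\ \ 2ki+m(L-i)+O(1)\}.\]
The first entry is less than $o$ because $J>3K_0$. The second is at most $\max(2k,m)L+O(1)$, which is less than $o$ because $k,m>0$.

So $\Tr(\e^{-t|D|})$ has a pole of order $o\geq(2k+m)L-O(1)$ at $t=0$, whereas $3N=3|\Gamma|L+O(1)$. By Lemma \ref{lem:gadget}, $o>3N$ for large $L$.
\end{proof}

\end{document}
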